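\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\title[Polynomial invariants by clearing denominators]
{Polynomial rings of invariants and $p$-local\\ Galois extensions: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $G$ a finite
abelian or $p$-elementary group. Fleischmann and Woodcock proved that $G$ acts
faithfully, with polynomial ring of invariants, on a polynomial ring in at most
$\log_r|G|$ variables, where $r$ is the least prime dividing $|G|$. We derive this
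from the normal basis theorem and division with remainder. The main observation is
that the invariant ring becomes polynomial once each new variable is multiplied by a
suitable invariant. The same argument covers more groups and often needs fewer
variables. We also give a direct proof of their characterization of
trace-surjective actions on affine varieties.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, and let a finite group $G$ act by
automorphisms on a commutative $k$-algebra $A$, with ring of invariants $A^G$.
Suppose that $A$ and $A^G$ are both polynomial rings. If the action is faithful and
\emph{linear}, a theorem of Serre forces $G$ to be generated by pseudo-reflections.
Nonlinear actions are far more flexible, and a small change to a linear action can
be enough to remove the obstruction.

\begin{ex}\label{ex}
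Let $p=2$. As in the introduction of \cite{FW}, let $G=\langle g\rangle\cong C_4$
act on $k[x_1,x_2,x_3]$ by $gx_1=x_1$, $gx_2=x_2+x_1$, $gx_3=x_3+x_2$. By Serre's
theorem the invariant ring is not polynomial. An invariant of least positive degree
in $x_3$ is
$$f=x_1x_3^2+x_1^2x_3+x_1x_2^2+x_2^3.$$
It is not monic in $x_3$, so we cannot divide by it. But with $X:=x_1x_3$, the
invariant
$$Y:=x_1f=X^2+x_1^2X+x_1^2x_2^2+x_1x_2^3$$
is monic in $X$. The polynomial subring $k[x_1,x_2,X]$ is $G$-stable, the action on
it is faithful, and division by $Y$ shows that its ring of invariants is
$k[x_1,\ x_2^2+x_1x_2,\ Y]$.
\end{ex}

This device works in general, and it leads to a short proof of the first of the two
main theorems stated by Fleischmann and Woodcock in the introduction of \cite{FW}.
Recall that a \emph{$p$-elementary} group is the direct product of a $p$-group and a
cyclic group of order prime to $p$.

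\begin{thm}[\cite{FW}]\label{pol_intro}
Assume that $k$ is algebraically closed. Let $G\ne1$ be a finite group which is
abelian or $p$-elementary, and let $r$ be the least prime dividing $|G|$. Then $G$
has a faithful action on a polynomial ring $A$ over $k$ in at most $\log_r|G|$
variables for which $A^G\cong A$ as $k$-algebras.
\end{thm}
\begin{proof}
Such a group is the direct product of an abelian $p'$-group and a $p$-group, so
Proposition \ref{product} applies.
\end{proof}

The difficulty lies in the case of $p$-groups. In \cite{FW} that case is quoted from
\cite[Theorem 1.1]{nonlin}, whose proof develops a structure theory of
trace-surjective algebras and constructs a retract of the dehomogenized symmetric
algebra of the regular module. It also follows from Saltman's generic Galois
extensions \cite{Sal}, which are in the tradition of Witt \cite{Witt}; see
\cite[Section 3]{EK} for a recent account. That proof keeps track of a Galois
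extension of rings through an induction. Each step uses the vanishing of $H^2$ and
of $H^1$ for such an extension, followed by Artin--Schreier theory for rings.

Both of these constructions produce \emph{free} actions, which is more than Theorem
\ref{pol_intro} asserts. Our actions need not be free, and our induction hypothesis
is just that the action is faithful with polynomial invariants. We extend the action
over the quotient field and then clear denominators. No trace map, cohomology
vanishing theorem, Artin--Schreier equation or Galois theory of rings is needed, and
the new invariant is never computed. Moreover, a whole elementary abelian layer of
the group costs only one variable (Corollary \ref{frattini}).

The ingredients over fields are known. The use of an invariant of least positive
degree goes back to Miyata \cite{Miy}; see also \cite[Theorem 3.1]{AHK}. Lemma
\ref{extend} below is the Kaloujnine--Krasner embedding \cite{KK} in additive
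notation, combined with a normal basis. The closest earlier argument is that of Kang
and Plans \cite[Section 3]{KP}. For a normal subgroup of order $p$, they use
essentially the same module, together with an invariant of least degree, to prove
rationality of one invariant \emph{field} over another. The idea of spending one
parameter on an elementary abelian kernel occurs in Ledet's work on essential
dimension \cite{Led}. Our contribution is the rescaling in Lemma \ref{rescale},
which makes these birational arguments yield polynomial \emph{rings}.

The second main theorem of \cite{FW} concerns the trace
$\tr_G\colon A\to A^G$, $a\mapsto\sum_{g\in G}ga$. Its image is an ideal of $A^G$,
and $A$ is called \emph{trace-surjective} if this ideal contains $1$.

\begin{thm}[\cite{FW}]\label{gal_intro}
Assume that $k$ is algebraically closed. Let the finite group $G$ act on an affine
variety $V$ over $k$, and put $A=k[V]$. The following conditions are equivalent:
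\begin{enumerate}
\item $A$ is trace-surjective;
\item $p\nmid|G_v|$ for every $v\in V$;
\item $A^P\le A$ is a Galois extension with group $P$ for some Sylow $p$-subgroup
$P$ of $G$;
\item the same holds for every Sylow $p$-subgroup $P$ of $G$.
\end{enumerate}
Here ``Galois'' may be understood as in \cite{AG} or as in \cite{CHR}.
\end{thm}
\begin{proof}
See Section \ref{sec_gal}.
\end{proof}

The proof in \cite{FW} relies on the maximal ideal criterion of \cite{CHR} and on
the case of $p$-groups from \cite{nonlin}. We replace these by one cycle of
implications, using only the Nullstellensatz and a norm. Here we claim only the
economy of the arrangement. The relation between the trace and stabilizers is well
known (see \cite{LP}), and our last two implications are versions of
\cite[Theorem 1.3 and Lemma 1.6]{CHR}.

Section \ref{sec_pol} contains the proof of Theorem \ref{pol_intro} and its
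extension. Section \ref{sec_gal}, which is independent of it, contains the proof of
Theorem \ref{gal_intro}. None of the papers cited above is used in the proofs.

\medskip
{\bf Notation}: Groups are finite. They act on the left by $k$-algebra
automorphisms, not necessarily faithfully. On functions the action is
$(gf)(t)=f(g^{-1}t)$. A $p'$-group is a group of order prime to $p$, and $k^{[d]}$
is the polynomial ring in $d\ge0$ variables over $k$.

\section{Faithful actions with polynomial invariants}\label{sec_pol}

\begin{df}
A group $G$ has property $(\mathrm P_d)$ if it acts faithfully on $k^{[d]}$ with
ring of invariants isomorphic to $k^{[d]}$.
\end{df}

We use the normal basis theorem in the following form: if a finite group $Q$ acts
faithfully on a field $K$, there is $\theta\in K$ whose conjugates $q\theta$,
$q\in Q$, form a basis of $K$ over $K^Q$.

\begin{lemma}\label{extend}
Let $G$ act on a field $K\supseteq k$ with kernel $N$, and suppose there is an
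injective homomorphism $\iota\colon N\to(k,+)$. Then the action extends to a
faithful action on the polynomial ring $K[x]$ of the form $gx=x+b_g$, with
$b_g\in K$.
\end{lemma}
\begin{proof}
Let $M$ be the $kG$-module of functions $G\to k$ which are constant on each coset
$tN$. A normal basis for $G/N$ gives an embedding of $kG$-modules $M\to K$,
$f\mapsto\sum_{tN\in G/N}f(t)\,t\theta$, so we regard $M$ as a submodule of $K$.

Choose coset representatives $t_i$, and define $\varphi\colon G\to k$ by
$\varphi(t_in)=\iota(n)$ for $n\in N$. Then
$$\varphi(tn)=\varphi(t)+\iota(n)\qquad(t\in G,\ n\in N).$$
Each translate $g\varphi$ satisfies the same identity, so
$b_g:=g\varphi-\varphi$ lies in $M$. Since $b_{gh}=b_g+gb_h$, the rule $gx=x+b_g$
extends the action to $K[x]$. If $g$ acts trivially on $K[x]$, then $g\in N$ and
$0=b_g(1)=-\iota(g)$, so $g=1$.
\end{proof}

\begin{lemma}\label{rescale}
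Let $G$ act on a domain $B$ with quotient field $K$, and let the action be extended
to $K[x]$ by $gx=x+b_g$, with $b_g\in K$. Then there is $0\ne c\in B^G$ such that
$B[cx]$ is $G$-stable and $B[cx]^G$ is a polynomial ring in one variable over $B^G$.
\end{lemma}
\begin{proof}
There are invariants of positive degree in $K[x]$, for example $\prod_{g\in G}gx$.
Choose one, $y$, of least positive degree $m$. Its leading coefficient is invariant,
so we may assume that $y=x^m+\sum_{i<m}a_ix^i$. Let $0\ne c\in B$ be a common
denominator of all the $a_i$ and $b_g$. Replacing $c$ by $\prod_{g\in G}gc$, we may
assume that $c\in B^G$. Put $X:=cx$ and $Y:=c^my$. Then
$$gX=X+cb_g\in B[X],\qquad Y=X^m+\sum_{i<m}c^{m-i}a_iX^i\in B[X].$$
So $B[X]$ is $G$-stable and contains the \emph{monic} invariant $Y$.

By division with remainder, each $f\in B[X]$ has a unique expansion
$f=\sum_jf_jY^j$ with $f_j\in B[X]$ of degree less than $m$. The group fixes $Y$ and
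preserves degrees. So if $f$ is invariant, uniqueness shows that every $f_j$ is
invariant, and then $f_j\in B^G$ by minimality of $m$. Hence $B[X]^G=B^G[Y]$.
Finally, $Y$ is transcendental over $B$ because $m>0$.
\end{proof}

\begin{cor}\label{step}
Let $N\unlhd G$ be isomorphic to a subgroup of $(k,+)$. If $G/N$ has
$(\mathrm P_d)$, then $G$ has $(\mathrm P_{d+1})$.
\end{cor}
\begin{proof}
Let $G$ act on $B=k^{[d]}$ with kernel $N$ and $B^G\cong k^{[d]}$. Apply Lemma
\ref{extend} to the quotient field $K$ of $B$, and then apply Lemma \ref{rescale}.
Both $B[cx]$ and $B[cx]^G$ are isomorphic to $k^{[d+1]}$. The action on $B[cx]$ is
faithful, since the quotient field of this ring is $K(x)$.
\end{proof}

\begin{prp}\label{product}
Let $G=H\times P\ne1$, where $H$ is an abelian $p'$-group of exponent $e$ and
$|P|=p^n$. Let $r$ be the least prime dividing $|G|$. If $k$ contains a primitive
$e$-th root of unity, then $G$ has $(\mathrm P_d)$ for some
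$d\le\log_r|H|+n\le\log_r|G|$.
\end{prp}
\begin{proof}
Write $H=C_{e_1}\times\dots\times C_{e_s}$ with all $e_i>1$, so that $r^s\le|H|$.
Let a generator of the $i$-th factor act on $k[x_1,\dots,x_s]$ by multiplying $x_i$
by a primitive $e_i$-th root of unity and fixing the other variables. This action of
$H$ is faithful, with invariants $k[x_1^{e_1},\dots,x_s^{e_s}]$. So $H$ has
$(\mathrm P_s)$.

If $n>0$, then $P$ has a central subgroup $N\cong(\mathbb F_p,+)$, and
$G/N\cong H\times P/N$. By Corollary \ref{step} and induction on $n$, the group $G$
has $(\mathrm P_{s+n})$. The last inequality holds because $r^n\le p^n$.
\end{proof}

This completes the proof of Theorem \ref{pol_intro}. Corollary \ref{step} does not
require $N$ to be central or cyclic, so it gives more. The \emph{Frattini length} of
a $p$-group $P$ is the least $\ell$ with $\Phi^\ell(P)=1$, where $\Phi^i(P)$ is the
$i$-th iterated Frattini subgroup. It is at most $\log_p|P|$.

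\begin{cor}\label{frattini}
Let $k$ be infinite and let $P\unlhd G$ be a $p$-subgroup of Frattini length $\ell$.
If $G/P$ has $(\mathrm P_d)$, then $G$ has $(\mathrm P_{d+\ell})$.
\end{cor}
\begin{proof}
The groups $\Phi^i(P)$ are normal in $G$. Their successive quotients are elementary
abelian, so they embed in the infinite $\mathbb F_p$-vector space $k$. Apply
Corollary \ref{step} to $G/\Phi^i(P)$ for $i=1,\dots,\ell$.
\end{proof}

In particular, Theorem \ref{pol_intro} holds, with the same bound, whenever $G$ has
a normal Sylow $p$-subgroup with abelian quotient. Also, over an infinite field $k$,
two variables suffice for an extraspecial $p$-group of any order.

\section{Trace-surjective algebras and $p$-local Galois extensions}\label{sec_gal}

Let a group $P$ act on a commutative $k$-algebra $A$, and put $R:=A^P$. In the sense
of Chase, Harrison and Rosenberg \cite{CHR}, the extension $R\le A$ is Galois with
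group $P$ if there are finitely many $a_i,b_i\in A$ with
\begin{equation}\label{coord}
\sum_ia_i\,g(b_i)=\delta_{1,g}\qquad\text{for all }g\in P.
\end{equation}
We work with this definition. Lemma \ref{defs} below compares it with that of
\cite{AG}.

\begin{proof}[Proof of Theorem \ref{gal_intro}]
``(1) $\Rightarrow$ (2)'': If $\tr_G(a)=1$, evaluation at $v$ gives
$1=|G_v|\sum_{w\in Gv}a(w)$ in $k$. Hence $p\nmid|G_v|$.

``(2) $\Rightarrow$ (4)'': Every Sylow $p$-subgroup $P$ acts freely on $V$. So the
diagonal of $V\times V$ is disjoint from the closed set
$Z:=\{(v,g^{-1}v)\mid v\in V,\ 1\ne g\in P\}$. By the Nullstellensatz, some function
$\sum_ia_i\otimes b_i\in A\otimes_kA$ equals $1$ on the diagonal and $0$ on $Z$.
This is (\ref{coord}).

``(4) $\Rightarrow$ (3)'' is clear.

``(3) $\Rightarrow$ (1)'': Put $t_i:=\tr_P(b_i)$. Summing (\ref{coord}) over $g$
gives $\sum_ia_it_i=1$. The polynomial
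$$F:=\prod_{g\in P}\Big(\sum_ig(a_i)\,T_i\Big)$$
in the indeterminates $T_i$ has coefficients in $A^P$ and no constant term. Its
value at $T_i=t_i$ is $\prod_{g\in P}g(1)=1$. So $1$ lies in the ideal of $A^P$
generated by the $t_i$, and therefore $1=\tr_P(a)$ for some $a\in A$. Now
$\tr_G(a)=[G:P]$ is a nonzero element of $k$.
\end{proof}

In the sense of Auslander and Goldman \cite{AG}, the extension $R\le A$ is Galois
with group $P$ if $A$ is a finitely generated projective $R$-module and the natural
map from the skew group ring $A\star P$ to $\End_R(A)$ is bijective. The second
condition says that the family $(g)_{g\in P}$ is an $A$-basis of $\End_R(A)$. That
the two definitions agree is classical \cite[Theorem 1.3]{CHR}, and we include the
standard verification for completeness.

\begin{lemma}\label{defs}
The two definitions of a Galois extension are equivalent.
\end{lemma}
\begin{proof}
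For any $a_i,b_i,u\in A$ we have
\begin{equation}\label{dual}
\sum_ia_i\tr_P(b_iu)=\sum_{g\in P}\Big(\sum_ia_i\,g(b_i)\Big)g(u).
\end{equation}
Assume (\ref{coord}). Then (\ref{dual}) equals $u$, so $A$ has a finite dual basis
over $R$ and is finitely generated projective. Each $\alpha\in\End_R(A)$ satisfies
$\alpha(u)=\sum_i\alpha(a_i)\tr_P(b_iu)$, so it lies in the $A$-span of $P$. If
$\sum_gc_gg=0$ with $c_g\in A$, then
$c_h=\sum_ih(a_i)\sum_gc_g\,g(b_i)=0$ for every $h\in P$.

Conversely, assume the conditions of \cite{AG}. Choose a finite dual basis, that is,
$a_i\in A$ and $R$-linear maps $\lambda_i\colon A\to R$ with
$u=\sum_ia_i\lambda_i(u)$ for all $u$. Write $\lambda_i=\sum_gc_{i,g}\,g$ and put
$b_i:=c_{i,1}$. Since $h\lambda_i=\lambda_i$, we have $c_{i,h}=h(b_i)$ for all
$h\in P$, so $\lambda_i(u)=\tr_P(b_iu)$. Thus (\ref{dual}) equals $u$ for all $u$,
and comparing coefficients gives (\ref{coord}).
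\end{proof}

\end{document}
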